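\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{natbib}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\indic}[1]{\boldsymbol{1}_{\{#1\}}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Minimal Skorokhod embeddings, hitting probabilities and non-integrable target distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Monroe, and Cox and Hobson, showed that a Skorokhod embedding of an integrable law $\mu$ in Brownian motion is minimal exactly when the probability $\pi(x)$ of hitting $x$ before stopping decays quickly enough on one side. We determine what these probabilities say about minimality when $\mu$ is arbitrary. A tail condition is always sufficient, and the integral test $\int\mu(dx)/\pi(x)=\infty$ is always necessary. For integrable $\mu$ each is equivalent to minimality. For every $\mu$ each is the best possible condition which is monotone in $\pi$, and for no non-integrable $\mu$ is minimality determined by $\pi$.

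We then consider the problem of making the maximum large. For each non-integrable target we find exactly which tails can be exceeded by the maximum, the minimum and the duration of a minimal embedding. The results on hitting probabilities carry over to recurrent diffusions.
\end{abstract}

\section{Introduction}

Let $(B_t)_{t\ge0}$ be a Brownian motion started at zero. The problem of \citet{Skorokhod:65} is the following:
\begin{quote}
For a probability measure $\mu$ on $\R$, find a finite stopping time $T$ such that $B_T$ has law $\mu$.
\end{quote}
Such a $T$ is called an embedding of $\mu$; see \citet{Obloj:04} for a survey. Recurrence provides embeddings of every law, most of them wasteful, and the standard way to exclude these is due to \citet{Monroe:72}.

\begin{definition}
A finite stopping time $T$ is \emph{minimal} if every stopping time $S\le T$ with $B_S\sim B_T$ is almost surely equal to $T$.
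\end{definition}

Write $H_x=\inf\{t\ge0:B_t=x\}$, $M_T=\sup_{t\le T}B_t$, $J_T=\inf_{t\le T}B_t$ and
\[
\pi_T(x)=\Pr(T>H_x),\qquad x\in\R .
\]
For $x\ge0$ we have $\pi_T(x)=\Pr(M_T>x)$ and $\pi_T(-x)=\Pr(J_T<-x)$. When the target is integrable these probabilities decide minimality.

\begin{theorem}[\citet{Monroe:72} for $m=0$, \citet{CoxHobson:06} for $m<0$]\label{thm:CH}
Let $T$ embed an integrable law with mean $m\le0$. Then $T$ is minimal if and only if $x\pi_T(-x)\to0$ as $x\to\infty$, or equivalently if and only if $\E(B_T|\Fc_S)\le B_S$ for all stopping times $S\le T$.
\end{theorem}

\citet{Cox:08} extended the characterisation to integrable starting laws. \citet{CoxKlimmek:14} expressed it through expected local times, and \citet{Hobson:15} related it to the mean of $T$ for diffusions. These criteria need the target to be integrable in natural scale. There is also a sufficient condition for other processes due to \citet{GushchinUrusov:13}. For non-integrable targets some particular embeddings are known to be minimal, such as the reversed barrier \citep{CoxPeskir:15}, and an example of \citet[Section 2]{CoxHobson:06} shows that their conditions cease to be equivalent. We are led to ask:
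\begin{quote}
For an arbitrary target law, how small must $\pi_T$ be to force $T$ to be minimal, and how large can it be if $T$ is minimal?
\end{quote}

Our main theorem answers both questions. Let $\pi_\mu(x)$ be the infimum of $\pi_T(x)$ over all embeddings of $\mu$. It is attained, for all $x$ at once, by the embedding of \citet{Perkins:86} as extended to arbitrary laws by \citet{CoxHobson:04}. Consider the \emph{tail condition}
\begin{equation}\label{eqn:tail}
\liminf_{|x|\to\infty}\,|x|\,\bigl(\pi_T(x)-\pi_\mu(x)\bigr)=0
\end{equation}
and, with the convention $1/0=\infty$, the \emph{integral test}
\begin{equation}\label{eqn:test}
\int_\R\frac{\mu(dx)}{\pi_T(x)}=\infty .
\end{equation}

\begin{theorem}\label{thm:main}
Let $\mu$ be any probability measure on $\R$ and let $T$ embed $\mu$.
\begin{enumerate}
\item If \eqref{eqn:tail} holds then $T$ is minimal. If $T$ is minimal then \eqref{eqn:test} holds.
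\item If $\mu$ is integrable then \eqref{eqn:tail}, \eqref{eqn:test} and minimality are equivalent.
\item \eqref{eqn:tail} holds if and only if every embedding $T'$ of $\mu$ with $\pi_{T'}\le\pi_T$ is minimal.
\item \eqref{eqn:test} holds if and only if some embedding $T'$ of $\mu$ with $\pi_{T'}\ge\pi_T$ is minimal.
\end{enumerate}
\end{theorem}

For non-integrable $\mu$ the theorem does not give a single condition on $\pi_T$ equivalent to minimality, and there is none. We show that every such $\mu$ has two embeddings in the natural filtration, with the same joint law of $(T,B_T,M_T,J_T)$, exactly one of which is minimal.

Cox and Hobson used Theorem~\ref{thm:CH} to extend the embedding of \citet{AzemaYor:79}, and so found the largest law of $M_T$ among minimal embeddings of an integrable target. Our second result treats all the remaining targets.

\begin{theorem}\label{thm:size}
Suppose $\mu$ is not integrable. Let $\psi:(0,\infty)\to[0,1]$ be non-increasing and not identically zero, with $\psi(x)\to0$ as $x\to\infty$. The following are equivalent:
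\begin{enumerate}
\item $\displaystyle\int_{\{|x|>1\}}\frac{|x|\,\mu(dx)}{\sup_{0<y\le|x|}y\psi(y)}=\infty$;
\item some minimal embedding of $\mu$ has $\Pr(M_T\vee|J_T|\vee\sqrt T>x)\ge\psi(x)$ for all $x>0$;
\item some minimal embedding of $\mu$, in the natural filtration of $B$, has each of $\Pr(M_T>x)$, $\Pr(J_T<-x)$ and $\Pr(\sqrt T>x)$ at least $\psi(x)$ for all $x>0$.
\end{enumerate}
\end{theorem}

For example, if $\mu$ is symmetric stable of index $\alpha\le1$, a minimal embedding can have $\Pr(M_T>x)\ge x^{-\alpha}(\log x)^\beta$ for all large $x$ if and only if $\beta\le1$.

Section~\ref{sec:minimal} proves parts (i) and (ii) of Theorem~\ref{thm:main}, without using Theorem~\ref{thm:CH}. Section~\ref{sec:large} constructs minimal embeddings which are as large as the integral test allows. Section~\ref{sec:optimal} uses them to finish the proofs, and Section~\ref{sec:diffusion} deals with diffusions.

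\section{Minimal Embeddings for General Distributions}\label{sec:minimal}

Throughout, $B$ is a Brownian motion for some filtration $(\Fc_t)$ satisfying the usual conditions. Different embeddings may be defined on different spaces. We do not assume that the filtration carries any independent randomness.

Let $X$ denote a variable with law $\mu$, let $L$ be the local time of $B$ at zero, and put $H_{a,x}=H_a\wedge H_x$, with $H_{\pm\infty}=\infty$. By Tanaka's formula and Fatou's lemma, $\E|B_S|\le\E L_S$ for every finite stopping time $S$. From any starting point, the mean local time at zero before hitting $y$ is at most $2|y|$. Hence, for every embedding $T$ of a non-integrable law,
\begin{equation}\label{eqn:infinite}
\E L_T=\infty,\qquad \Pr(T>H_x\vee H_{-x})>0\quad\text{for all }x>0.
\end{equation}

We split the proof into lemmas. The first shortens a stopping time. It is a filling argument in the spirit of \citet{Rost:71}; for integrable laws compare \citet{Monroe:72} and \citet{Cox:08}.

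\begin{lemma}\label{lem:fill}
Let $T$ embed $\mu$ and let $S\le T$ be a stopping time. Suppose $g\ge0$ is bounded and continuous, and $g''=2(\mu-\Lc(B_S))$ in the sense of distributions. Then there is an embedding $R$ of $\mu$ with $S\le R\le T$ and $\E(L_R-L_S)\le g(0)$.
\end{lemma}

\begin{proof}
Consider the stopping times $R$ with $S\le R\le T$ such that
\begin{equation}\label{eqn:occ}
\E\int_S^R\phi(B_t)\,dt\le\int\phi(y)g(y)\,dy\qquad\text{for all Borel }\phi\ge0 .
\end{equation}
This family contains $S$ and is closed under increasing limits. It therefore has a maximal element $R$: take the limit of an increasing sequence in which $\E e^{-R_{n+1}}$ is within $2^{-n}$ of the infimum over members dominating $R_n$.

The occupation measure in \eqref{eqn:occ} has a density $h\le g$, and It\^o's formula for smooth functions of compact support gives $h''=2(\Lc(B_R)-\Lc(B_S))$. Thus $d=g-h$ satisfies $d''=2(\mu-\Lc(B_R))$. In particular $d$ has a continuous version, which is bounded and non-negative.

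Suppose $\Pr(R<T,\,d(B_R)>0)>0$. Then there is an open interval $I$, of length $|I|$, such that $d\ge|I|$ on $I$ and $\Pr(R<T,\,B_R\in I)>0$. On this last event continue until $T$ or the exit from $I$, whichever is first. The Green function of $I$ is at most $|I|$, so \eqref{eqn:occ} still holds, contradicting maximality.

Hence $\Lc(B_R)\le\mu$ on the open set $\{d>0\}$, and $d$ is locally convex there. A non-negative continuous function with this property is convex on $\R$. Being bounded, $d$ is constant, and so $B_R\sim\mu$. Finally let $\phi$ approximate the point mass at $0$ in \eqref{eqn:occ} and use Fatou's lemma.
\end{proof}

For $-\infty\le a<0<x$ let $w_{a,x}(y)=(y-a)/(x-a)$ on $(a,x]$, and $w_{a,x}=0$ elsewhere. The ratio is read as $1$ when $a=-\infty$. Put
\[
\Delta(a,x)=\E\bigl(w_{a,x}(B_T);\,T>H_{a,x}\bigr).
\]

\begin{lemma}\label{lem:return}
If $x_n\Delta(a_n,x_n)\to0$ for some $a_n\to-\infty$ and $x_n\to\infty$, then $T$ is minimal. In particular $T$ is minimal if $\liminf_{|x|\to\infty}|x|\pi_T(x)=0$.
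\end{lemma}

\begin{proof}
Let $S\le T$ embed $\mu$ and fix $r>0$. Take $a<-r$ and $x>r$, and write $H=H_{a,x}$, $w=w_{a,x}$. Let $u(y)$ be the mean time spent in $[-r,r]$ by a Brownian motion started at $y$ before it leaves $(a,x)$, so that $u=0$ off $(a,x)$. The Green function of $(a,x)$ is $2w(y\wedge z)(x-y\vee z)\le2w(y)(x-z)$, so $u\le8rxw$. By optional stopping,
\begin{align*}
\E\int_{S\wedge H}^{T\wedge H}\indic{|B_t|\le r}\,dt
&=\E(u(B_S);S\le H)-\E(u(B_T);T\le H)\\
&\le\E u(X)-\E(u(B_T);T\le H)\\
&=\E(u(B_T);T>H)\;\le\;8rx\,\Delta(a,x).
\end{align*}
Letting $(a,x)$ run along the sequence, and then $r\to\infty$, we get $S=T$. For the last assertion use $\Delta(-\infty,x)\le\pi_T(x)$ and symmetry.
\end{proof}

\begin{lemma}\label{lem:tail}
Condition \eqref{eqn:tail} implies that $T$ is minimal. If $\mu$ is integrable the converse holds.
\end{lemma}

\begin{proof}
Suppose first that $\mu$ is integrable. By symmetry assume $\E X\le0$. For $x>0$ Tanaka's formula gives
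\[
\half\E L_{T\wedge H_x}=\E B^+_{T\wedge H_x}=\E(B_T^+;T\le H_x)+x\pi_T(x),
\]
and similarly at $-x$. So every embedding satisfies
\begin{equation}\label{eqn:limits}
\lim_{x\to\infty}x\pi_T(\pm x)=\half\E L_T-\E X^\pm .
\end{equation}
Apply Lemma~\ref{lem:fill} with $S=0$ and $g(y)=2\E(y-X)^+-2y^+$, which is non-negative by Jensen's inequality. We obtain an embedding $R\le T$ with $\E L_R\le2\E X^-$, and hence $x\pi_R(-x)\to0$. If $T$ is minimal then $T=R$ and \eqref{eqn:tail} holds. Conversely, since $\pi_\mu\le\pi_R$, \eqref{eqn:tail} and \eqref{eqn:limits} give $\E L_T\le\E L_R$. Then $x\pi_T(-x)\to0$ and Lemma~\ref{lem:return} applies.

Now suppose that $\mu$ is not integrable. By symmetry assume that the lower limit in \eqref{eqn:tail} is attained as $x\to+\infty$. For $x>0$ let
\[
a=a(x)=\inf\Bigl\{a'\le0:\int_{(a',x]}(x-y)\,\mu(dy)\le x\Bigr\}\in[-\infty,0].
\]
There is a measure $\nu$, of mass $|\nu|$, such that $\mu|_{(a,x]}\le\nu\le\mu|_{[a,x]}$ and $\int(x-y)\,\nu(dy)\le x$, with equality if $a>-\infty$.

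We have $a(x)\to-\infty$. Indeed, $a(x)\ge-r$ gives $x\le\E((x-X)^+;X\ge-r)$, that is
\[
x\Pr(X<-r)+\E(X\wedge x;X\ge-r)\le0 .
\]
If this held for arbitrarily large $x$ then $X$ would be integrable. So we take $x$ large enough that $a<0$, and write $w=w_{a,x}$, $H=H_{a,x}$.

The law $\nu+(1-|\nu|)\delta_x$ lives on $(-\infty,x]$ and has non-negative mean. It can be embedded by time $H_x$, by running to its mean and then using Skorokhod's construction. Among the paths stopped at $x$, select at random a set of probability $1-|\nu|$, and run these on to an independent level with law proportional to $\mu-\nu$. This embeds $\mu$, so
\[
\pi_\mu(x)\le1-|\nu|=w(0)-\E w(X).
\]
The equality is clear if $a=-\infty$, and otherwise follows from $\E w(X)=|\nu|-x/(x-a)$. On the other hand $w(B_{t\wedge H})$ is a bounded martingale, so
\[
w(0)=\E(w(B_T);T\le H)+\Pr(T>H,\,B_H=x)\le\E w(X)-\Delta(a,x)+\pi_T(x).
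\]
Thus $\Delta(a(x),x)\le\pi_T(x)-\pi_\mu(x)$, and Lemma~\ref{lem:return} shows that $T$ is minimal.
\end{proof}

We turn to the integral test. If some paths are stopped early, the mass which is lost from the law of $B_T$ is a sub-measure of $\mu$. When \eqref{eqn:test} fails, enough paths visit each level to replace any small sub-measure of $\mu$, and a fixed point argument balances the loss against the replacement. This is simplest when randomisation is allowed, and then nothing about Brownian motion is used.

\begin{lemma}\label{lem:random}
If \eqref{eqn:test} fails, then $T$ is not minimal once a suitable independent variable is added to $\Fc_0$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the set of measures $\rho\le\mu$ of mass $\delta$, where $\delta\in(0,1]$ is so small that $\int d\rho/\pi_T\le1$ for all $\rho\in\mathcal K$. Through densities, $\mathcal K$ is a non-empty, convex, weak$^*$ compact subset of $L^\infty(\mu)$. Define
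\[
(\Phi\rho)(C)=\int\Pr(B_T\in C,\,T>H_y)\,\frac{\rho(dy)}{\pi_T(y)} .
\]
Then $\Phi\rho\le\mu$ and $\Phi\rho$ has mass $\delta$, so $\Phi$ is an affine map of $\mathcal K$ to itself. It is weak$^*$ continuous, because $y\mapsto\E(\phi(B_T);T>H_y)/\pi_T(y)$ is in $L^1(\mu)$ whenever $\phi$ is. By the Markov--Kakutani theorem it has a fixed point $\rho$.

Let $Y$ be an independent variable with law $\rho/\pi_T$ on $\R$ and its remaining mass at $\infty$. Put $S=T\wedge H_Y$. The event $\{S<T\}$ has probability $\delta$, and the laws of $B_S$ and $B_T$ restricted to it are $\rho$ and $\Phi\rho$. Hence $B_S\sim B_T$.
\end{proof}

To avoid randomisation we must share out the early part of the path among the different levels. The next lemma is a weak form of the fair division theorem of \citet{JankoJoo:21}; we include the short proof.

\begin{lemma}\label{lem:cake}
Let $\mathcal G$ be an atomless $\sigma$-field, let $Z_1,Z_2,\dots$ be non-negative and integrable, and let $c_i\ge0$ with $\sum c_i\le1/4$. Then there are disjoint $D_i\in\mathcal G$ with $\E(Z_i;D_i)\ge c_i\E Z_i$.
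\end{lemma}

\begin{proof}
By Lyapunov's convexity theorem we can choose $A_1,A_2,\ldots\in\mathcal G$ in turn so that $\E(Z_i;C\cap A_l)=2c_l\E(Z_i;C)$ for $i\le l$ and $C\in\sigma(A_1,\dots,A_{l-1})$. For $D_i=A_i\setminus\bigcup_{l>i}A_l$ we get $\E(Z_i;D_i)=2c_i\prod_{l>i}(1-2c_l)\,\E Z_i\ge c_i\E Z_i$.
\end{proof}

\begin{lemma}\label{lem:pure}
If $\mu$ is not integrable and \eqref{eqn:test} fails, then $T$ is not minimal.
\end{lemma}

\begin{proof}
Let $C_k=[k,k+1)$ for integers $k>0$ and $C_k=(k-1,k]$ for $k<0$. By \eqref{eqn:infinite}, $\pi_T>0$. Since $\pi_T\le\pi_T(k)$ on $C_k$, there is an integer $K\ge2$ with
\[
\sum_{|k|\ge K}\mu(C_k)/\pi_T(k)\le1/8 .
\]
By \eqref{eqn:infinite} again there are $n_j$ with $\E(L_T\wedge n_j)\ge2^j$, $j\ge1$. Let $H=H_{-1,1}$ and $\mathcal G=\sigma(H)$. Apply Lemma~\ref{lem:cake} to the variables $\indic{T>H_k}$, $|k|\ge K$, with weights $\mu(C_k)/\pi_T(k)$, together with the variables $L_T\wedge n_j$ with weights $2^{-j}/8$. Merging the sets given to the second family, we obtain disjoint sets $D$ and $D_k$, $|k|\ge K$, in $\mathcal G$ with
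\[
\E(L_T;D)=\infty,\qquad\Pr(D_k,\,T>H_k)\ge\mu(C_k).
\]

Let $r=(r_k)$ belong to $\prod_{|k|\ge K}[0,\mu(C_k)]$. As $H$ has a continuous law, there is a least $t_k\in[0,\infty]$ with $\Pr(D_k,\,H\le t_k,\,T>H_k)=r_k$. Define
\[
S_r=\begin{cases}T\wedge H&\text{on }D,\\ T\wedge H_k&\text{on }D_k\cap\{H\le t_k\},\\ T&\text{elsewhere.}\end{cases}
\]
This is a stopping time since $H_k\ge H$, and $\Pr(B_{S_r}\in C_k,\,S_r<T)=r_k$. The event $\{S_r<T\}$ increases with $r$. Therefore
\[
r\mapsto\bigl(\Pr(B_T\in C_k,\,S_r<T)\bigr)_{|k|\ge K}
\]
is an increasing map of a complete lattice to itself, and by Tarski's theorem it has a fixed point $r$. Put $S=S_r$.

The laws of $B_S$ and $B_T$ give the same mass to each $C_k$, $|k|\ge K$, and hence also to $(-K,K)$. They can thus be coupled to within distance $2K$, so their distribution functions are within $2K$ in $L^1(\R)$. Lemma~\ref{lem:fill} applies with
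\[
g(x)=4K+2\int_{-\infty}^x\bigl(\Pr(B_T\le y)-\Pr(B_S\le y)\bigr)\,dy,
\]
and gives an embedding $R$ with $S\le R\le T$ and $\E(L_R-L_S)<\infty$. But $\E(L_T-L_S)\ge\E(L_T;D)-\E L_H=\infty$, so $\Pr(R<T)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (ii)]
For non-integrable $\mu$ use Lemmas~\ref{lem:tail} and~\ref{lem:pure}. Let $\mu$ be integrable. By Lemma~\ref{lem:tail} minimality is equivalent to \eqref{eqn:tail}, so it is unaffected by adding an independent variable to $\Fc_0$. By Lemma~\ref{lem:random} it implies \eqref{eqn:test}. If $T$ is not minimal then Lemma~\ref{lem:return}, and the monotonicity of $\pi_T$ on each half-line, give $\pi_T(x)\ge c/(1+|x|)$ for some $c>0$ and all $x$. Then \eqref{eqn:test} fails.
\end{proof}

\section{A large minimal embedding in the non-integrable case}\label{sec:large}

In this section $\mu$ is not integrable. Call $\ell:(0,\infty)\to(0,\infty)$ a \emph{gauge} if $\ell$ is non-decreasing and $\ell(x)/x$ is non-increasing with limit $0$ at infinity. Put
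\[
I(\ell)=\int_{\{|x|>1\}}\frac{|x|}{\ell(|x|)}\,\mu(dx).
\]

\begin{theorem}\label{thm:large}
Let $\ell$ be a gauge with $I(\ell)=\infty$. There is an embedding $T$ of $\mu$ in the natural filtration of $B$ such that
\begin{equation}\label{eqn:large}
\min\bigl\{\pi_T(x),\ \pi_T(-x),\ \Pr(T>x^2)\bigr\}\ge1\wedge\frac{\ell(x)}x,\qquad x>0,
\end{equation}
and $T$ is minimal in every filtration for which $B$ is a Brownian motion.
\end{theorem}

Two examples of gauges are $e(x)=\E(|X|\wedge x)$, which is unbounded, and
\[
\ell_T(x)=\E|B_{T\wedge H_{-x,x}}|
\]
for any embedding $T$. For the latter note that $|B|$ is a submartingale, and that $|B_{T\wedge H_{-x,x}}|/x$ decreases to $0$ pathwise. With $H=H_{-x,x}$ we have $x\Pr(T\ge H)\le\ell_T(x)$, $\ell_T(x)=2\E B^\pm_{T\wedge H}$ and $\E(T\wedge H)=\E B^2_{T\wedge H}\le x\ell_T(x)$. These give
\begin{gather}
\half\ell_T(x)-e(x)\le x\pi_T(\pm x)\le\ell_T(x),\label{eqn:compare}\\
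x\,\Pr\bigl(M_T\vee|J_T|\vee\sqrt T>x\bigr)\le2\ell_T(x).\label{eqn:upper}
\end{gather}

\begin{lemma}\label{lem:gauge}
If $\ell$ is a gauge with $I(\ell)=\infty$ then $I(\ell+e)=\infty$. If an embedding $T$ satisfies \eqref{eqn:test} then $I(\ell_T)=\infty$.
\end{lemma}

\begin{proof}
Let $k$ be a gauge with $I(k)<\infty$. Then $k$ is unbounded, since $\mu$ is not integrable. Also $(|y|\wedge x)/k(x)\le|y|/k(|y|)$, so dominated convergence gives $e(x)/k(x)\to0$ as $x\to\infty$. If $k=\ell+e$, it follows that $k\le2\ell$ eventually, and so $I(\ell)<\infty$. If $k=\ell_T$, it follows from \eqref{eqn:compare} that $\pi_T(x)\ge\ell_T(|x|)/(4|x|)$ for large $|x|$. As $\pi_T$ is bounded away from zero on compact sets, \eqref{eqn:test} fails.
\end{proof}

We now describe the construction. By Lemma~\ref{lem:gauge} we may assume $\ell\ge e$. We may also assume that $\ell$ is concave, since $\inf_{y>0}\ell(y)(1+x/y)$ is a concave gauge lying between $\ell(x)$ and $2\ell(x)$. Reflecting if necessary, we assume
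\begin{equation}\label{eqn:right}
\int_{(1,\infty)}\frac{x}{\ell(x)}\,\mu(dx)=\infty .
\end{equation}
We first choose a joint law for the final value and the maximum of a stopped random walk. We realise it by killing the walk, and then run the walk inside $B$.

Let $\hat X=\lfloor X\rfloor+1$, let $b$ be the least integer with $\Pr(\hat X\le b)\ge\half$, and let $q$ be the quantile function of $\hat X-b$. For $U$ uniform on $(0,1)$ put $Z_1=q(U/2)$ and $Z_2=q((1+U)/2)$. Then $Z_1\le0\le Z_2$ and $\Pr(Z_1=0)>0$. Let $\xi\ge0$ satisfy $\Pr(\xi>x)=1\wedge25\ell'(x)$ for $x>0$, where $\ell'$ is the right derivative, so that $\E(\xi\wedge x)=25\ell(x)+O(1)$. Define the positive integer
\[
\Lambda=1+\lceil\xi\rceil-Z_1+Z_2 .
\]
Since $\ell\ge e$ is unbounded, there is a constant $C$ such that $24\ell(x)\le\E(\Lambda\wedge x)\le C\ell(x)$ for large $x$. For $x\ge0$ put
\[
p(x)=\E\,\frac{\Lambda}{\Lambda+x},\qquad F(x)=\frac1{p(x)} .
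\]
As $\Lambda/(\Lambda+x)\le(\Lambda\wedge x)/x\le3\Lambda/(\Lambda+2x)$, for large $x$ we have
\begin{equation}\label{eqn:p}
p(x)\le C\ell(x)/x,\qquad p(2x)\ge8\ell(x)/x .
\end{equation}
By the Cauchy--Schwarz inequality, $F(x)$ is the infimum of $\E((1+x/\Lambda)\zeta^2)$ over bounded variables $\zeta$ of mean one. So $F$ is concave. It is increasing, $F(0)=1$ and $F(x)\le1+x$, so it is also $1$-Lipschitz.

Let $N$ be integer valued with $\Pr(N\ge n\,|\,Z_1,Z_2,\Lambda)=\Lambda/(\Lambda+n)$ for $n\ge0$. Put $Z=Z_1$ on $\{N<\Lambda\}$ and $Z=Z_2$ on $\{N\ge\Lambda\}$. These two events have conditional probability $\half$, so
\[
Z\sim\hat X-b,\qquad\Pr(N\ge n)=p(n),\qquad-\Lambda<Z\le N .
\]
From \eqref{eqn:right}, \eqref{eqn:p} and the Lipschitz property, $\E F(Z^+)=\infty$. Since $Z\le N$,
\begin{equation}\label{eqn:Finfinite}
\E(F(Z^+)\,|\,N\ge r)=\infty\qquad\text{for every }r .
\end{equation}

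Write $\nu_n(z)=\Pr(Z=z,N=n)$. Since $\Pr(N=n|\Lambda)=\Lambda/((\Lambda+n)(\Lambda+n+1))$,
\[
\sum_y\nu_n(y)(n+1-y)<\E(n+1+\Lambda;N=n)=p(n).
\]
This is a discrete form of the condition of \citet{Rogers:93} on the joint law of a final value and a maximum. It shows that
\[
v_n(z)=2p(n)-2\sum_y\nu_n(y)\bigl(n+1-(y\vee z)\bigr),\qquad z\le n,
\]
lies in $(0,2]$. Set $v_n(n+1)=0$, and for $z\le n$ let
\[
\kappa_n(z)=\frac{\nu_n(z)}{\nu_n(z)+v_n(z)}\in[0,1).
\]
Let $W$ be a simple symmetric random walk from $0$, with running maximum $\overline W$. Kill it at each time $i\ge0$ with probability $\kappa_{\overline W_i}(W_i)$, and let $\tau$ be the killing time. (Between two successive maxima this is a discrete version of the killing associated with \citet{BertoinLeJan:92}.) Say that the walk \emph{reaches} $n$ if $W_i=n$ for some $i\le\tau$.

\begin{lemma}\label{lem:walk}
The time $\tau$ is finite and $(W_\tau,\overline W_\tau)\sim(Z,N)$. Moreover
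\begin{equation}\label{eqn:cost}
\E\bigl(F(W_\theta^+);\,\theta<\tau\bigr)\le2
\end{equation}
for every stopping time $\theta$ of any filtration in which the killed chain $(W,\overline W)$ is Markov.
\end{lemma}

\begin{proof}
Taking second differences in the definition of $v_n$ gives
\[
v_n(z)+\nu_n(z)=\half v_n(z-1)+\half v_n(z+1)+p(n)\indic{z=n},\qquad z\le n,
\]
and so
\begin{equation}\label{eqn:balance}
v_n(z)=(1-\kappa_n(z))\bigl(\half v_n(z-1)+\half v_n(z+1)+p(n)\indic{z=n}\bigr).
\end{equation}
Suppose that the walk reaches $n$ with probability $p(n)$, as it does for $n=0$. Let $\tilde v(z)\le2$ be the mean number of times $i<\tau$ with $(W_i,\overline W_i)=(z,n)$. Then $\tilde v$ also solves \eqref{eqn:balance}. Hence $|v_n-\tilde v|$ is convex and bounded on $\{z\le n+1\}$, and so non-decreasing. It vanishes at $n+1$, so $\tilde v=v_n$. The walk is therefore killed in state $(z,n)$ with probability $\kappa_n(z)(v_n(z)+\nu_n(z))=\nu_n(z)$, and it reaches $n+1$ with probability $\half v_n(n)=p(n+1)$. Induction gives the first assertion.

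Let $s(z)$ be the probability of reaching $n+1$ from state $(z,n)$, computed before the killing in that state is applied, and let $s(n+1)=1$. Then $s(z)=\half(1-\kappa_n(z))(s(z-1)+s(z+1))$, so $s$ is convex. Also $s(n)=F(n)/F(n+1)$. As $s$ is convex and $F$ is concave,
\[
s(z)F(n+1)\ge F(n)+(z-n)\bigl(F(n+1)-F(n)\bigr)\ge F(z),\qquad0\le z\le n .
\]
A walk which has just survived in such a state $(z,n)$ thus goes on to reach $r>n$ with probability at least $s(z)p(r)/p(n+1)\ge p(r)F(z)$. By the strong Markov property,
\[
p(r)\ge p(r)\,\E\bigl(F(W_\theta);\,\theta<\tau,\ W_\theta\ge0,\ \overline W_\theta<r\bigr).
\]
Cancel $p(r)$ and let $r\to\infty$. The event $\{W_\theta<0\}$ contributes at most $F(0)=1$ to \eqref{eqn:cost}.
\end{proof}

Fix a large $A>|b|+1$. By a \emph{loop} we mean running $B$ from $b$ until it hits $A$, then $-A$, then $b$. Run $B$ for time $A^2$, then until it hits $b$, and then through two loops, which end at times $\sigma_{-1}$ and $\sigma_0$. Note that $\E L_{\sigma_0}<\infty$. (The first loop is needed only in Proposition~\ref{prop:twins}.) For $i\ge0$ put
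\[
W_i=B_{\sigma_i}-b,\qquad\sigma_{i+1}=\inf\{t>\sigma_i:|B_t-B_{\sigma_i}|=1\},\qquad U_i=G_i(\sigma_i-\sigma_{i-1}),
\]
where $G_i$ is the continuous distribution function of $\sigma_i-\sigma_{i-1}$. Then $W$ is a simple symmetric random walk and, by symmetry, the $U_i$ are independent uniform variables independent of $W$. So
\[
\tau=\min\{i\ge0:U_i<\kappa_{\overline W_i}(W_i)\}
\]
is a killing time as in Lemma~\ref{lem:walk}, and $B_{\sigma_\tau}\sim\hat X$. The variable $V=U_\tau/\kappa_{\overline W_\tau}(W_\tau)$ is uniform and independent of $W_\tau$. On $\{B_{\sigma_\tau}=k\}$ let $Y$ be the $V$-quantile of the law of $X$ given $\hat X=k$. Then $Y\sim\mu$, the value of $Y$ is known at time $\sigma_\tau$, and $B_{\sigma_\tau}-1\le Y<B_{\sigma_\tau}$. Our embedding is
\begin{equation}\label{eqn:T}
T=\inf\{t\ge\sigma_\tau:B_t=Y\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
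We begin with minimality. Let $(\Fc_t)$ be any filtration for which $B$ is a Brownian motion, and let $S\le T$ be a stopping time with $B_S\sim\mu$. Put $f(y)=F((y-b)^+)$. As $f(B_S)$ and $f(B_T)$ have the same law, $\Pr(f(B_T)\le u<f(B_S))=\Pr(f(B_S)\le u<f(B_T))$ for all $u$. Integrating,
\begin{equation}\label{eqn:equal}
\E\bigl(f(B_S)-f(B_T)\bigr)^+=\E\bigl(f(B_T)-f(B_S)\bigr)^+ .
\end{equation}
Let $\theta=\min\{i\ge0:\sigma_i>S\}$, a stopping time of $(\Fc_{\sigma_i})_{i\ge0}$. If $\theta\ge1$ then $|B_S-B_{\sigma_\theta}|\le2$. Since $f$ is positive and $1$-Lipschitz, the four cases $\theta=0$, $1\le\theta<\tau$, $1\le\theta=\tau$ and $\theta>\tau$ give
\[
\bigl(f(B_S)-f(B_T)\bigr)^+\le f(B_{S\wedge\sigma_0})+F(W_\theta^+)\indic{\theta<\tau}+3+(B_{S\vee\sigma_\tau}-Y).
\]
The first term is integrable because $\E L_{\sigma_0}<\infty$, and the second by \eqref{eqn:cost}. The last has mean at most $1$, since $B-Y$ is a non-negative local martingale on $[\sigma_\tau,T]$. So both sides of \eqref{eqn:equal} are finite.

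Suppose that $\Pr(S<\sigma_\tau)>0$. Then for some $i$ the event $\{\theta=i,\,\tau\ge i\}\in\Fc_S$ has positive probability. On it, the conditional law of $\sigma_i-\sigma_{i-1}$ given $\Fc_S$ has unbounded support. Also $\kappa_{\overline W_i}(W_i)$ has at most two possible values given $\Fc_S$, both less than $1$. So the walk survives time $i$ with positive conditional probability. Hence, for some constant $c$, the event
\[
E=\{\theta=i,\ \tau>i,\ f(B_S)\le c\}\in\Fc_{\sigma_i}
\]
has positive probability. On $E$ the walk has not reached $i+1$ by time $i$. It does so later with positive probability, because all killing probabilities are less than $1$. Given that it does, $W_\tau$ has the law of $Z$ given $N\ge i+1$. As $f(B_T)\ge F(W_\tau^+)-1$, \eqref{eqn:Finfinite} gives $\E(f(B_T);E)=\infty$. The right side of \eqref{eqn:equal} is then infinite, a contradiction.

Therefore $S\ge\sigma_\tau$. By \eqref{eqn:T}, $B_S\ge B_T$, with strict inequality on $\{S<T\}$. Since $B_S\sim B_T$ we conclude that $S=T$.

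It remains to check \eqref{eqn:large}. There is an $x_0$, not depending on $A$, such that for $x\ge x_0$
\[
\pi_T(x)\ge\Pr(b+N>x)\ge p(2x)\ge8\ell(x)/x,
\]
by \eqref{eqn:p}. For such $x$, \eqref{eqn:compare} gives $\ell_T(x)\ge8\ell(x)$, and then $x\pi_T(-x)\ge4\ell(x)-e(x)\ge3\ell(x)$. A Brownian motion started at $2x$ stays above $x$ for time $x^2$ with probability greater than $\half$. If $T>H_{2x}$ and this happens, then either $T>x^2$ or $B_T>x$. So
\[
\Pr(T>x^2)\ge\half\pi_T(2x)-\Pr(X>x)\ge\frac{2\ell(x)-e(x)}x\ge\frac{\ell(x)}x .
\]
For $x\le A$ all three probabilities in \eqref{eqn:large} equal one, so it suffices to take $A\ge x_0$.
\end{proof}

\section{Optimality of the conditions, and the size of the maximum}\label{sec:optimal}

We need one result from \citet{CoxHobson:04}: every probability measure $\mu$ on $\R$ has an embedding $T_P$ which stochastically minimises both $M_T$ and $-J_T$ among all embeddings of $\mu$. In our notation, $\pi_{T_P}=\pi_\mu$.

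\begin{proof}[Proof of Theorem~\ref{thm:main}(iii) and (iv)]
Condition \eqref{eqn:tail} passes to embeddings with smaller hitting probabilities, and so does \eqref{eqn:test}. With part (i), this gives `only if' in (iii) and `if' in (iv). For integrable $\mu$ the converses follow from part (ii) with $T'=T$. So let $\mu$ be non-integrable.

Suppose \eqref{eqn:test} holds. Then $I(\ell_T)=\infty$ by Lemma~\ref{lem:gauge}. By Theorem~\ref{thm:large} and \eqref{eqn:compare} there is a minimal embedding $T'$ with $\pi_{T'}(x)\ge1\wedge(\ell_T(|x|)/|x|)\ge\pi_T(x)$ for $x\ne0$. Letting $x\downarrow0$ covers $x=0$. This proves (iv).

Suppose \eqref{eqn:tail} fails. Then there are $c,r>0$ with $\pi_T(x)\ge\pi_\mu(x)+c/|x|$ for $|x|>r$. By \eqref{eqn:infinite} there is $k\ge1$ such that $\{T_P>H_r\vee H_{-r},\,|B_{T_P}|\le k\}$ has positive probability. Intersecting with $\{H_r\le t\}$ for a suitable $t$ gives an event $E\in\Fc_{T_P}$ with $0<\Pr(E)\le c/(2k)$. Let $T'=T_P$ off $E$. On $E$, continue after $T_P$ until $B$ has moved a distance $1$ and come back to $B_{T_P}$. Then $T'$ is a non-minimal embedding of $\mu$.

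For $|x|\le r$ we have $\pi_{T'}(x)=\pi_\mu(x)$. The added piece of path, started at $y\in[-k,k]$, visits $x$ with probability at most $1\wedge|x-y|^{-1}\le2k/|x|$. So $\pi_{T'}(x)\le\pi_\mu(x)+c/|x|$ for $|x|>r$. Thus $\pi_{T'}\le\pi_T$, which proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Let $\ell(x)=\sup_{0<y\le x}y\psi(y)$. This is a gauge, since $\ell(x)/x=\sup_{0<u\le1}u\psi(ux)$ decreases to zero, and (i) says that $I(\ell)=\infty$. So (i) implies (iii) by Theorem~\ref{thm:large}, and (iii) clearly implies (ii). If $T$ is as in (ii), then \eqref{eqn:upper} and the monotonicity of $\ell_T$ give $\ell\le2\ell_T$. By Theorem~\ref{thm:main}(i) and Lemma~\ref{lem:gauge}, $I(\ell_T)=\infty$, and (i) follows.
\end{proof}

If $\psi$ is the indicator of $(0,x]$, then condition (i) of Theorem~\ref{thm:size} holds for every non-integrable $\mu$. So for each $x$ some minimal embedding has $M_T>x$ almost surely, although no finite stopping time has this property for all $x$. For integrable $\mu$, \citet[Section 3]{CoxHobson:06} construct a minimal embedding with stochastically largest maximum. Together these give:

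\begin{cor}
The minimal embeddings of $\mu$ include one with a stochastically largest maximum if and only if $\mu$ is integrable.
\end{cor}

Next we show that no condition on hitting probabilities, monotone or not, closes the gap between \eqref{eqn:tail} and \eqref{eqn:test}.

\begin{prop}\label{prop:twins}
Every non-integrable $\mu$ has embeddings $T$ and $T'$ in the natural filtration of $B$ such that $T$ is minimal, $T'$ is not, and the joint law of the final value and the occupation measure of the stopped path is the same for both. In particular $(T,B_T,M_T,J_T)\sim(T',B_{T'},M_{T'},J_{T'})$.
\end{prop}

\begin{proof}
Let $T$ be the embedding \eqref{eqn:T}, obtained for instance from the gauge $\ell\equiv1$. Define $\tau'$, $Y'$ and $T'$ in the same way, but compute $U_0$ from the duration of the first loop instead of the second. Exchanging the two loops preserves Wiener measure. It turns one rule into the other, and changes neither the final value nor the occupation measure. This gives the equality in law.

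Since $\nu_0(0)=\Pr(Z_1=0,N=0)>0$, the event $\{\tau'=0\}$ has positive probability. This event, and the value of $Y'\in[b-1,b)$ on it, are known at time $\sigma_{-1}$. The second loop passes through $Y'$. Stopping there on $\{\tau'=0\}$, and at $T'$ otherwise, gives a smaller embedding.
\end{proof}

\begin{remark}
(i) For integrable targets, any stopping time below a minimal one is minimal \citep[Section 2]{CoxHobson:06}. This fails for every non-integrable target: in \eqref{eqn:T} we have $\sigma_{-1}<\sigma_0\le T$ and $B_{\sigma_{-1}}=B_{\sigma_0}$.

(ii) Suppose $\E X^+<\infty=\E X^-$. At the end of their Section 2, Cox and Hobson leave one of their conditions as a possible criterion for minimality in this case, namely $\E(B_T|\Fc_S)\le B_S$ for all $S\le T$. For every such $\mu$ it is neither necessary nor sufficient.

Indeed, \eqref{eqn:right} holds only after reflection, so our minimal embedding ends with an upward passage to a level known at $\sigma_\tau$. The inequality fails for $S=\sigma_\tau$.

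In the other direction, split $\mu$ into a centred part and a part on $(-\infty,0)$. This shows that $\mu$ is the exit law of $B$ from an independent random interval $(\alpha,\beta)$, with $-\infty<\alpha\le0\le\beta\le\infty$. Take any embedding $T_0$, and let $R$ be the first zero of $B$ after $T_0+1$. Reveal $(\alpha,\beta)$ only at time $R$, and let $T$ be the next exit time from this interval. Then $T$ is a non-minimal embedding of $\mu$. On $\{S<R\}$ we have $\E(B_T|\Fc_S)=-\infty$. On $\{S\ge R\}$ the inequality holds because $B\ge\alpha$ on $[R,T]$.
\end{remark}

\section{Embeddings in diffusions}\label{sec:diffusion}

Now let $(X_t)_{t\ge0}$ be a regular recurrent diffusion on an open interval, with $X_0=0$. Its scale function $s$, normalised by $s(0)=0$, is an increasing homeomorphism onto $\R$. We can write $s(X_t)=B_{\Gamma_t}$, where the time change $\Gamma$ is continuous, strictly increasing and unbounded. As in \citet[Section 5]{CoxHobson:06}, the map $T\mapsto\Gamma_T$ matches embeddings of a law $\mu_X$ in $X$ with embeddings of $\mu_X\circ s^{-1}$ in $B$. It preserves order, and hence minimality, and it preserves hitting probabilities. So our results transfer directly.

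\begin{cor}
Theorem~\ref{thm:main} holds for embeddings of $\mu_X$ in $X$, with $|x|$ replaced by $|s(x)|$ in \eqref{eqn:tail}, with \eqref{eqn:test} unchanged, and with integrability understood as $\int|s|\,d\mu_X<\infty$.
\end{cor}

Cox and Hobson maximise the maximum of $X$ under the assumption $\int|s|\,d\mu_X<\infty$. Theorem~\ref{thm:size} gives the complementary case.

\begin{cor}
Suppose $\int|s|\,d\mu_X=\infty$. Let $\psi$ be a non-increasing $[0,1]$-valued function on the positive part of the state space, not identically zero, with limit zero at the right endpoint. There is a minimal embedding of $\mu_X$ in $X$ with $\Pr(\sup_{t\le T}X_t>y)\ge\psi(y)$ for all states $y>0$ if and only if
\[
\int_{\{|s|>1\}}\frac{|s(x)|\,\mu_X(dx)}{\sup\{s(y)\psi(y):0<s(y)\le|s(x)|\}}=\infty .
\]
\end{cor}

\end{document}
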